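\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{times,amsmath,amssymb,amsthm,cite}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cA}{\mathcal A}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\allowdisplaybreaks[2]
\begin{document}

\title{Lump numbers of the generalized long-wave limit at arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The generalized long-wave limit of Qiu and Wang turns the $2M$-soliton solution of the Kadomtsev--Petviashvili I equation into a degenerate lump solution. For $M=2,3$ it gives every number of lumps from $M$ to $M(M+1)/2$. We treat all orders and show that this pattern fails for every $M\ge4$. If $n=m(m+1)/2+2w$ with $w\ge0$ and $m$ maximal, the least order that produces $n$ lumps is $m+2\sqrt w+O(w^{1/4})$. The lower bound comes from a restriction on hook lengths of partitions and holds for arbitrary spectral and phase perturbations. The upper bound is reached with real parameters and no phase modulation, by solutions that we prove to split into $n$ fundamental lumps at large times. The lump numbers of orders four and five are determined completely. In particular, there is no fourth-order nine-lump solution.
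\end{abstract}

\section{Introduction}\label{intro}

The Kadomtsev--Petviashvili I (KP-I) equation \cite{KP},
\begin{equation}\label{kp}
(u_t+6uu_x+u_{xxx})_x-3u_{yy}=0,
\end{equation}
models long, nearly unidirectional waves in media with positive dispersion. Its characteristic localized waves are the rational solutions called lumps \cite{MZBIM}, which Satsuma and Ablowitz derived as long-wave limits of solitons \cite{SA}.

When several lumps share one spectral parameter, they scatter anomalously \cite{GPS}. Such degenerate solutions correspond to multiple poles in the inverse scattering transform \cite{VA}, and Chakravarty and Zowada organized a large class of them by integer partitions \cite{CZ1}. Their long-time patterns are related to Wronskian--Hermite and Yablonskii--Vorob'ev polynomials \cite{YY,CZ2}. Little \cite{Little} interpreted some of them through degenerations of nodal curves to cuspidal curves. He relied on \cite{ACL}, where the degree of the polynomial theta function of a Gorenstein cuspidal curve of genus $g$ is bounded by $g(g+1)/2$.

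Qiu and Wang \cite{QW} obtained degenerate lumps from the $2M$-soliton solution in a single limit, in which the wavenumbers, spectral parameters and phases all depend on one small parameter. They call $M$ the order. By solving the cancellation conditions case by case, they found two and three lumps at order two, and three, four, five and six lumps at order three. The same numbers appear for the modified KP-I equation \cite{QW2}. These computations leave open which numbers of lumps the method produces at a general order.

We answer this question up to a small explicit error. Put $T_m=m(m+1)/2$, and write $n=T_m+2w$ with $w\ge0$ an integer and $m$ as large as possible. Theorem~\ref{main} shows that the least order giving $n$ lumps is
\[
m+2\sqrt w+O(w^{1/4}).
\]
Here $m=\sqrt{2n}+O(1)$, the second term oscillates between $0$ and about $\sqrt6\,(2n)^{1/4}$, and the error is $O(n^{1/8})$. Consequently, order $M$ produces every lump number below $T_M-\sqrt6\,M^{3/2}+O(M^{5/4})$, and asymptotically $\frac16(3\sqrt6+\sqrt2)M^{3/2}$ of the numbers up to $T_M$ are forbidden. The positive lump numbers are exactly $1,\dots,8,10$ at order four and $1,\dots,10,15$ at order five. For the solutions we construct, we give the phase constants and the limiting tau function in closed form and prove the long-time splitting.

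Several ingredients are borrowed. Gram determinants of sums of exponentials were used for lump chains in \cite{LGZZ}, and Schur expansions of tau functions are classical \cite{SW}. The relation between hook lengths and numerical semigroups is due to Keith and Nath \cite{KN}. Our use of even hook lengths, Freiman's theorem and double covers is modelled on the theory of Weierstrass weights, in particular on Torres \cite{Torres}. The partitions that arise here need not come from semigroups, so the inequalities we need require separate proofs.

Section~\ref{sec:2} fixes the notation and recalls the Gram form of the soliton solution. Section~\ref{sec:3} describes the limits of arbitrary order and their scattering. Section~\ref{sec:4} treats the lump numbers, and Section~\ref{sec:5} lists what remains open.

\section{Preliminaries}\label{sec:2}

\subsection{Soliton solutions and generalized long-wave limits}

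The $2M$-soliton solution of \eqref{kp} is $u=2(\ln f_{2M})_{xx}$, where
\begin{gather*}
f_{2M}=\sum_{\chi\in\{0,1\}^{2M}}\ \prod_{j<l}a_{jl}^{\chi_j\chi_l}\ \exp\sum_j\chi_j\eta_j,\\
\eta_j=k_j\bigl[x+\lambda_jy+(3\lambda_j^2-k_j^2)t\bigr]+\eta_{0,j},\qquad
a_{jl}=\frac{(k_j-k_l)^2+(\lambda_j-\lambda_l)^2}{(k_j+k_l)^2+(\lambda_j-\lambda_l)^2}.
\end{gather*}
The $k_j$ and the denominators are nonzero. The parameters with index $j+M$ are the complex conjugates, denoted by an asterisk, of those with index $j$. Fix $\lambda=a+ib$ with $b>0$. The method of \cite{QW} takes
\begin{equation}\label{ansatz}
k_j=\beta_j\varepsilon,\qquad \lambda_j=\lambda+id_j\varepsilon,\qquad
e^{\eta_{0,j}}=C_{j0}\exp\sum_{s\ge2}C_{js}\varepsilon^s,\qquad j=1,\dots,M,
\end{equation}
with real constants, and keeps the first nonzero Taylor coefficient of $f_{2M}$ in $\varepsilon$.

Our nonexistence results cover a wider class. A \emph{limit of order $M$} is a function $\tau\not\equiv0$ that is the pointwise limit of constant multiples of $f_{2M}$ along any sequence of parameters with $k_j\to0$ and $\lambda_j\to\lambda$ for $j\le M$. The rates are arbitrary, and the wavenumbers and phases may be complex. We shall see that $\tau$ is a polynomial of even degree $2n$ in $x$. We call $n$ its \emph{lump number}; this agrees with the count of lumps in every example of \cite{QW}. The set of lump numbers of limits of order $M$ is denoted by $\cN_M$.

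\subsection{Partitions and hook lengths}

We use standard facts from \cite[Ch.~I]{Mac}. The \emph{beads} of a partition $\mu$ are the integers $\mu_i-i$, $i\ge1$, and the other integers are its \emph{holes}. This pattern may be translated freely. The cell $(i,j)$ belongs to $\mu$ when the $i$th largest bead exceeds the $j$th smallest hole, and the difference is its hook length. The partition of a set $\{m_1>\dots>m_M\}$ of nonnegative integers is $\mu_i=m_i-M+i$; its beads are the $m_i$ and the negative integers. We write $\mu_1'$ for the number of rows.

Let $h(\mu)$ be the number of \emph{distinct} hook lengths, and let $\delta_r=(r,r-1,\dots,1)$ be the staircase of size $T_r$. Hook lengths decrease strictly along rows and columns, so every cell has $i+j-1\le h(\mu)$. Hence
\begin{equation}\label{stair}
\mu\subseteq\delta_{h(\mu)}.
\end{equation}

The even and the odd integers carry two bead patterns, whose partitions $\nu^0,\nu^1$ form the $2$-quotient of $\mu$. The even hook lengths of $\mu$ are twice the hook lengths of $\nu^0$ and $\nu^1$. Sliding the beads down within each parity class gives a staircase $\delta_r$, the $2$-core, and
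\begin{equation}\label{core}
|\mu|=T_r+2\bigl(|\nu^0|+|\nu^1|\bigr).
\end{equation}
If $N_0$ of the $m_i$ are even and $N_1$ are odd, then $N_1-N_0$ equals $r$ or $-r-1$. Only staircases have no hook of length two.

For $\zeta=(\zeta_1,\zeta_2,\dots)$, let $s_\nu(\zeta)$ be the Schur polynomial, and define $S_\nu(\mathbf x)$ by
\[
\exp\sum_{l\ge1}\sum_ix_l\zeta_i^l=\sum_\nu S_\nu(\mathbf x)s_\nu(\zeta).
\]
If $x_l$ has weight $l$, then $S_\nu$ is homogeneous of weight $|\nu|$. Moreover $S_\nu(1,0,\dots)>0$.

\subsection{The Gram form of the soliton solution}

Set
\[
\theta(z)=zx+iz^2y-4z^3t,\qquad \kappa=-\frac{i\lambda}2,\qquad P_j=\frac{k_j-i\lambda_j}2,\qquad Q_j=\frac{-k_j-i\lambda_j}2 .
\]
Then $\kappa+\kappa^*=b$ and $\theta(\kappa+\zeta)=\theta(\kappa)+\sum_lx_l\zeta^l$, with
\begin{equation}\label{times}
x_1=x+\lambda y+3\lambda^2t,\qquad x_2=-6bt+\frac ib\im x_1,\qquad x_3=-4t,\qquad x_l=0\quad(l\ge4).
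\end{equation}
For linear functionals $L_1,\dots,L_M$ acting on functions of $z$, put
\[
G=\det\left(\int_{-\infty}^xL_j(e^\theta)\,L_l(e^\theta)^*\,dx\right)_{j,l=1}^M .
\]

\begin{lemma}\label{gram}
Suppose that the points $P_j,Q_j$, $j\le M$, are distinct and have positive real parts. Let $L_j(F)=F(Q_j)+\gamma_jF(P_j)$, where
\begin{equation}\label{phase}
e^{\eta_{0,j}}=\gamma_j\,\frac{\Pi(Q_j)}{\Pi(P_j)}\prod_{l\le M,\ l\ne j}\frac{P_j-Q_l}{Q_j-Q_l},\qquad \Pi(z)=\prod_{l=1}^M(z+Q_l^*).
\end{equation}
Then $f_{2M}=G/G_0$, where $G_0$ is the value of $G$ at $\gamma_1=\dots=\gamma_M=0$.
\end{lemma}

\begin{proof}
We have $P_{j+M}=-Q_j^*$, $Q_{j+M}=-P_j^*$ and
\[
\eta_j=\theta(P_j)-\theta(Q_j)+\eta_{0,j},\qquad a_{jl}=\frac{(P_j-P_l)(Q_j-Q_l)}{(P_j-Q_l)(Q_j-P_l)} .
\]
By multilinearity and Cauchy's determinant formula, $G$ is the sum over $z_j,z_j'\in\{Q_j,P_j\}$ of
\begin{equation}\label{cauchy}
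\frac{\prod_{j<l}(z_j-z_l)(z_j'-z_l')^*}{\prod_{j,l}(z_j+z_l'^*)}\,\exp\sum_j\bigl[\theta(z_j)+\theta(z_j')^*\bigr],
\end{equation}
with a factor $\gamma_j$ when $z_j=P_j$ and a factor $\gamma_j^*$ when $z_j'=P_j$. Record these choices by $\chi_j=1$ and $\chi_{j+M}=1$. Each factor in \eqref{cauchy} involves at most two choices. After division by $G_0$, a term is therefore a product of one-index factors and two-index cross-ratios. The former are the $e^{\eta_j}$ by \eqref{phase}, and the latter are the $a_{jl}$.
\end{proof}

The same use of Cauchy's formula applies to any functionals that are finite combinations of values and derivatives at points of $|z-\kappa|<b/2$. Write $z=\kappa+\zeta$ and $z'^*=\kappa^*+\omega$, and expand in Schur polynomials of $M$ variables. This gives
\begin{equation}\label{expand}
G=e^{2M\re\theta(\kappa)}\sum_{\nu,\nu'}\pi_\nu\pi_{\nu'}^*\,\bigl[s_\nu(\zeta)s_{\nu'}(\omega)\bigr]\,
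\frac{\exp\sum_{l,i}(x_l\zeta_i^l+x_l^*\omega_i^l)}{\prod_{i,j}(b+\zeta_i+\omega_j)},
\end{equation}
where $\pi_\nu=\det L_j(\zeta^{\nu_i+M-i})$ and the brackets extract a coefficient.

\section{Lump solutions of arbitrary order}\label{sec:3}

\subsection{The partition of a limit}

\begin{proposition}\label{hook}
Every limit of order $M$ is a constant multiple of a positive polynomial. Its degree in $x$ is $2|\mu|$ for a partition $\mu$ with $h(\mu)\le M$.
\end{proposition}

\begin{proof}
By continuity of $f_{2M}$ in its parameters, we may perturb the sequence, without changing the limit, so that the $P_j,Q_j$ are distinct. Let $\Omega=\prod_{j\le M}(z-P_j)(z-Q_j)$, so that $\Omega\to\zeta^{2M}$. Among the polynomials of degree less than $2M$, consider the $M$-dimensional subspaces
\[
W=\{F: L_j(F)=0\text{ for all }j\},\qquad \cA=\{F:F(P_j)=F(Q_j)\text{ for all }j\}.
\]
They satisfy $\cA W\subseteq W$ modulo $\Omega$. The Grassmannian is compact, so along a subsequence they converge to $M$-dimensional spaces $W_0,\cA_0$. Division by a monic polynomial is continuous, hence $\cA_0W_0\subseteq W_0$ modulo $\zeta^{2M}$.

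Exactly $M$ integers $m_1>\dots>m_M$ in $[0,2M-1]$ are not vanishing orders at $\zeta=0$ of elements of $W_0$. Let $\mu$ be their partition. A hook length has the form $m_i-e$, where $e<m_i$ is the order of an element of $W_0$. If $m_i-e$ were the order of an element of $\cA_0$, the product of the two elements would lie in $W_0$ and have order $m_i$. Thus every hook length is one of the $M$ integers in $[0,2M-1]$ that are not orders in $\cA_0$, and $h(\mu)\le M$.

Replace the $L_j$ by a basis of the annihilator of $W$ that converges to a basis $L_j^0$ of the annihilator of $W_0$. This multiplies $G$ by a positive constant. We may arrange that $L_j^0(\zeta^{m_j})=1$ and $L_j^0(\zeta^l)=0$ for $l>m_j$. The functional $L_j$ acts on $e^\theta$ through its interpolation polynomial at the zeros of $\Omega$. By Hermite's contour formula on $|\zeta|=b/4$, this polynomial converges to the Taylor polynomial, and its coefficients are $O(e^{bx/4})$ as $x\to-\infty$, uniformly along the sequence. So $G$ converges to the Gram determinant $G^0$ of the $L_j^0$.

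The functions $e^{-\theta(\kappa)}L^0_j(e^\theta)$ are polynomials of distinct degrees $m_j$ in $x$, so $G^0>0$. By Lemma~\ref{gram}, $\tau$ is a constant multiple of $e^{-2M\re\theta(\kappa)}G^0$. For the $L_j^0$ we have $\pi_\mu=1$, and $\pi_\nu=0$ unless $\nu\subseteq\mu$. Hence the sum in \eqref{expand} is a polynomial whose leading term in $x$ is $b^{-M^2}S_\mu(1,0,\dots)^2x^{2|\mu|}$.
\end{proof}

\subsection{Solution of the cancellation conditions}

A \emph{configuration of order $M$} consists of $M$ pairs $(p_j,q_j)$ made of $2M$ distinct real numbers, called its support, and of nonzero real coefficients $c_j$. It defines the space
\[
W=\{F\in\mathbb R[z]:F(q_j)+c_jF(p_j)=0,\ j=1,\dots,M\}.
\]
The nonnegative integers that are not degrees of elements of $W$ are the indices of the pivot columns of the matrix $(q_j^l+c_jp_j^l)_{j\le M,\,l\ge0}$. There are $M$ of these \emph{missing degrees}, and their partition is the \emph{type} of the configuration.

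For a partition $\nu$, expand $s_\nu\bigl(\frac{\zeta_1}{b+\zeta_1},\frac{\zeta_2}{b+\zeta_2},\dots\bigr)$ in the power sums $\sum_i\zeta_i^l$, and replace each power sum by $\partial_{x_l}$. Call the resulting operator $D_\nu$. Its terms have weight at least $|\nu|$. In particular, $D_\emptyset=1$, and $D_{(1)}$ is $b^{-1}\partial_{x_1}$ plus terms of weight at least two.

\begin{proposition}\label{explicit}
Given a configuration of type $\mu$ with $|\mu|=n$, put
\begin{equation}\label{constants}
\beta_j=p_j-q_j,\qquad d_j=p_j+q_j,\qquad C_{j0}=c_j\prod_{l\ne j}\frac{p_j-q_l}{q_j-q_l},\qquad C_{js}=0\quad(s\ge2)
\end{equation}
in \eqref{ansatz}. Then $f_{2M}=K\varepsilon^{2n}\tau_\mu+O(\varepsilon^{2n+1})$ with a constant $K>0$, where
\begin{equation}\label{tau}
\tau_\mu=\sum_{|\nu|\le n}\bigl|D_\nu S_\mu(\mathbf x)\bigr|^2
\end{equation}
is evaluated at \eqref{times}. The lump number of $\tau_\mu$ is $n$.
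\end{proposition}

\begin{proof}
Here $P_j=\kappa+\varepsilon p_j$ and $Q_j=\kappa+\varepsilon q_j$, and \eqref{phase} gives $\gamma_j=c_j\Pi(P_j)/\Pi(Q_j)$. Thus $L_j(F)=\tilde L_j(\Pi F)/\Pi(Q_j)$, where $\tilde L_j(F)=F(Q_j)+c_jF(P_j)$. Apply \eqref{expand} to the $\tilde L_j$, including the factors $\Pi$ in the symmetric function that is expanded. The minors are
\[
\pi_\nu=\varepsilon^{|\nu|+M(M-1)/2}\det\bigl(q_j^{\nu_i+M-i}+c_jp_j^{\nu_i+M-i}\bigr).
\]
By the description through pivot columns, $\pi_\mu\ne0$, and $\pi_\nu=0$ unless $\nu\supseteq\mu$. So the term $\nu=\nu'=\mu$ dominates. Also $\Pi\to(b+\zeta)^M$, and $\varepsilon^{-M(M-1)}G_0$ tends to a positive multiple of $e^{2M\re\theta(\kappa)}$. The leading coefficient of $f_{2M}$ therefore occurs at order $\varepsilon^{2n}$ and is a positive multiple of
\[
\bigl[s_\mu(\zeta)s_\mu(\omega)\bigr]\ \prod_{i,j}\frac{(b+\zeta_i)(b+\omega_j)}{b\,(b+\zeta_i+\omega_j)}\ \exp\sum_{l,i}(x_l\zeta_i^l+x_l^*\omega_i^l).
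\]
With $\tilde\zeta_i=\zeta_i/(b+\zeta_i)$, and $\tilde\omega_j$ defined likewise, the product equals $\prod(1-\tilde\zeta_i\tilde\omega_j)^{-1}=\sum_\nu s_\nu(\tilde\zeta)s_\nu(\tilde\omega)$. Multiplying the exponential by $s_\nu(\tilde\zeta)$ amounts to applying $D_\nu$. This gives \eqref{tau}, in which the term $\nu=\emptyset$ has degree $2n$ in $x$ and the others have lower degree.
\end{proof}

Since $f_{2M}$ is analytic in $(\varepsilon,x,y,t)$, the expansion may be differentiated, and $2(\ln\tau_\mu)_{xx}$ solves \eqref{kp}. Sums of squares of the kind \eqref{tau} appear in \cite{CZ1}. An affine change of the support preserves the type and the $C_{j0}$, so the normalization $\beta_1=1$, $d_1=0$ of \cite{QW} can always be imposed. With all $c_j=-1$, formula \eqref{constants} returns the constants found there for four, five and six lumps. For instance, $p_j=-q_j=j/2$ and $M=3$ give $(C_{j0})=(-6,15,-10)$.

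\subsection{Anomalous scattering}

Let $H_\mu(z)=S_\mu(z,1,0,\dots)$ and $V_r(\xi)=S_{\delta_r}(\xi,0,1,0,\dots)$. Up to rescaling, $H_\mu$ is a Wronskian--Hermite polynomial and $V_r$ is a Yablonskii--Vorob'ev polynomial \cite{KO}. The $T_r$ roots of $V_r$ are simple \cite{FOU}. At fixed $t$ we use $x_1$ as a complex coordinate on the $(x,y)$-plane. The fundamental lump, of amplitude $4b^2$, is
\[
U(\xi)=\frac{4\,[\,b^{-2}-\re(\xi^2)]}{(|\xi|^2+b^{-2})^2}.
\]
Patterns of the following kind were found in \cite{YY,CZ2}. The proof below needs no assumption that the nonzero roots of $H_\mu$ are simple. That the multiplicities are triangular numbers goes back to \cite{DG}.

\begin{proposition}\label{scatter}
Let $|\mu|=n$, $u=2(\ln\tau_\mu)_{xx}$, $\sigma=(-6bt)^{1/2}$ and $\rho=(-4t)^{1/3}$. Every root $z_0$ of $H_\mu$ has multiplicity $T_r$ for some $r$. To $z_0$ and each root $\xi_0$ of $V_r$ corresponds a centre
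\[
\Xi(t)=z_0\sigma+\xi_0\rho+o(|t|^{1/3}),
\]
and these $n$ centres satisfy
\[
\sup_{(x,y)\in\mathbb R^2}\Bigl|u-\sum_{j=1}^nU\bigl(x_1-\Xi_j(t)\bigr)\Bigr|\to0\qquad(t\to\pm\infty).
\]
\end{proposition}

\begin{proof}
Let $\mu$ be the partition of $\{m_1,\dots,m_M\}$. Up to sign, $S_\mu$ is the Wronskian in $x_1$ of the $S_{(m_i)}$. At $\mathbf x=(z,1,0,\dots)$ these are eigenfunctions of $2\partial_z^2+z\partial_z$. This operator preserves their span and lowers any vanishing order $\ge2$ at $z_0$ by exactly two. The set of vanishing orders at $z_0$ in the span therefore has a staircase partition $\delta_r$.

Since $\partial_{x_l}S_{(m)}=\partial_{x_1}^lS_{(m)}$, an element $\sum_le_l(z-z_0)^l/l!$ of the span becomes $\sum_le_lS_{(l)}(\mathbf y)$ at $\mathbf x=(z_0,1,0,\dots)+\mathbf y$. Taking the Wronskian, we find that $S_\mu$ equals $cS_{\delta_r}(\mathbf y)$ plus terms of higher weight, with $c\ne0$. So $z_0$ has multiplicity $T_r$. By homogeneity, for any nonzero scale $\ell=o(|\sigma|)$,
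\begin{equation}\label{local}
\frac{S_\mu(z_0\sigma+\ell y_1,\ \sigma^2+\ell^2y_2,\ \ell^3y_3,\dots)}{c\,\sigma^{n-T_r}\ell^{T_r}}\longrightarrow S_{\delta_r}(\mathbf y)
\end{equation}
coefficient by coefficient.

Take $\ell=\rho$ and restrict to \eqref{times}. Then $y_3=1$, and $y_2=i\im x_1/(b\rho^2)$ tends to zero in $C^1$ for bounded $y_1$. The left side of \eqref{local} thus tends to $V_r(y_1)$ in $C^1_{\rm loc}(\mathbb R^2)$, and each simple root of $V_r$ gives a zero $x_1=\Xi(t)$ of $S_\mu$ of the stated form. Let $J$ be the value of $\partial_{x_1}S_\mu$ there, and let $\|\alpha\|=\sum_ll\alpha_l$. By \eqref{local}, $\partial^\alpha S_\mu/J=O(|\rho|^{1-\|\alpha\|})$ at the centre. Taylor's formula then gives, whenever $x_1-\Xi=o(|\rho|)$,
\begin{equation}\label{near}
\frac{S_\mu}J=(x_1-\Xi)(1+o(1)),\qquad \frac{\partial_{x_1}S_\mu}J\to1,\qquad \frac{\partial^\alpha S_\mu}J\to0\quad(\|\alpha\|\ge2).
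\end{equation}

It suffices to prove the convergence along a subsequence of any sequence of points with $|t|\to\infty$. If $x_1-\Xi$ stays bounded for some centre, then by \eqref{tau} and \eqref{near}, $\tau_\mu/|J|^2$ and its $x$-derivatives approach those of $|x_1-\Xi|^2+b^{-2}$. Hence $u-U(x_1-\Xi)\to0$, while the other terms $U$ tend to zero.

Otherwise we may assume that the distance to every centre tends to infinity, and we must show $u\to0$. As $\tau_\mu\ge|S_\mu|^2$, it is enough that $\partial^\alpha S_\mu/S_\mu\to0$ for all $\alpha\ne0$. Along a subsequence one of three cases holds.
\begin{enumerate}
\item[(i)] $x_1-\Xi=o(|\rho|)$ for some centre. Then \eqref{near} applies.
\item[(ii)] $x_1/\sigma$ tends to a root $z_0$, and $(x_1-z_0\sigma)/\rho$ tends to a point $\xi$ with $V_r(\xi)\ne0$ or to infinity. Use \eqref{local} with $\ell=\rho$ or $\ell=x_1-z_0\sigma$, respectively. Then $\mathbf y$ tends to $(\xi,0,1,0,\dots)$ or $(1,0,\dots)$, where $S_{\delta_r}\ne0$. So the ratios are $O(|\ell|^{-\|\alpha\|})$.
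\item[(iii)] $x_1/\sigma$ tends to a point $z$ with $H_\mu(z)\ne0$ or to infinity. Rescaling by $\sigma$ or $x_1$ makes $\mathbf x$ tend to $(z,1,0,\dots)$ or $(1,0,\dots)$, where $S_\mu\ne0$. Homogeneity gives the claim.\qedhere
\end{enumerate}
\end{proof}

\section{Lump numbers of a given order}\label{sec:4}

\subsection{Partitions with few hook lengths}

\begin{lemma}\label{band}
If $h(\mu)\le M$ and $\mu$ has $2$-core $\delta_r$, then $|\mu|\le T_r+2g(g+1)$, where $g=\lfloor(M-r)/2\rfloor$.
\end{lemma}

\begin{proof}
Translate the pattern so that the lowest hole of the core is $0$ and its highest bead is $2r-1$. The even holes of $\mu$ then form a set $2(A-g_A)$, and the odd beads form a set $2r-1+2(g_B-B)$. Here $A$ and $B$ are sets of nonnegative integers that contain $0$ and have $g_A$ and $g_B$ gaps, a gap being an omitted nonnegative integer. With $A(v)=|A\cap[0,v]|$, the rows of $\nu^0$ are the $A(v)$ at the gaps of $A$, and the columns of $\nu^1$ are the $B(v)$ at the gaps of $B$. By \eqref{core} we must show that
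\[
w:=\sum_{v\notin A}A(v)+\sum_{v\notin B}B(v)\le g(g+1).
\]

Let $\cU$ be the set of gaps of $A+B$, all of which are gaps of both $A$ and $B$. Put $e=g_A+g_B-|\cU|$. Each $v\in A+B$ with $v<r+g_A+g_B$ gives the odd hook length $2(r+g_A+g_B-v)-1$, so there are at least $r+e$ distinct odd hook lengths. If $e'$ is the number of distinct even ones, then $e+e'\le M-r\le2g+1$. By \eqref{stair}, $\nu^0,\nu^1\subseteq\delta_{e'}$, so $w\le e'(e'+1)$. We may therefore assume $e'>g$, and hence $e\le g$.

Let $v_1<\dots<v_{g_A}$ be the gaps of $A$. The inclusions in $\delta_{e'}$ give $A(v_i)\le e'-g_A+i$, and $B(v)\le e'$ at each gap of $B$. If $v_i\in\cU$, then $v\mapsto v_i-v$ maps $B\cap[0,v_i]$ into the gaps of $A$, so $B(v_i)\le i$. Consequently, if $A$ has no gap or its largest gap is not in $\cU$, then
\[
w\le\sum_{i=1}^{g_A}(e'-g_A+i)+\sum_{i=1}^{g_A-1}i+(g_B-|\cU|)e'=ee'\le g(g+1).
\]
The same holds with $A$ and $B$ interchanged.

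In the remaining case, $N=\max\cU$ is the largest gap of both sets. Then $A$ and $N-B$ are disjoint, and together they omit exactly $g_A+g_B-N-1$ points of $[0,N]$. Each gap $v\ge v_i$ of $A$ is such a point or satisfies $N-v\in B$. Thus
\[
g_A-i+1\le g_A+g_B-N-1+B(N-v_i).
\]
The sum of $A\cap[0,v_i]$ and $B\cap[0,N-v_i]$ lies in $[0,N]\setminus\cU$, so
\[
A(v_i)+B(N-v_i)-1\le N+1-|\cU|.
\]
Adding these inequalities gives $A(v_i)+g_A-i\le e$, that is, $\nu^0\subseteq\delta_e$. By symmetry $\nu^1\subseteq\delta_e$, and $w\le e(e+1)\le g(g+1)$.
\end{proof}

To show that a large partition has a large core, we use Freiman's $3k-4$ theorem for two summands \cite{LS,Gry}, in the form recalled in \cite[Theorem~1.1]{Gry2}. Let $A,B$ be finite sets of nonnegative integers, both containing $0$, with $\gcd(A\cup B)=1$. Suppose that $|A+B|\le|A|+|B|+\min(|A|,|B|)-3$, with strict inequality if $A=B$. Then
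\begin{equation}\label{freiman}
\max A\le|A+B|-|B|,\qquad \max B\le|A+B|-|A|.
\end{equation}

\begin{lemma}\label{stability}
If $h(\mu)\le M$ and $|\mu|>(M+1)^2/3$, then the $2$-core $\delta_r$ of $\mu$ satisfies $3r\ge2M+3$.
\end{lemma}

\begin{proof}
Suppose $3r<2M+3$. The diagram $\Gamma=\{(i,j):i+j+\min(i,j)\le M+2\}$ has
\[
\sum_{i=1}^d(2M+5-6i)=d(2M+2-3d)\le\frac{(M+1)^2}3
\]
cells, where $d=\lfloor(M+2)/3\rfloor$. We reach a contradiction by injecting $\mu\setminus\Gamma$ into $\Gamma\setminus\mu$.

Let $(i,j)\notin\Gamma$ be a corner of $\mu$, that is, a cell of hook length one. Then $i,j\ge2$ by \eqref{stair}. Also $3(i+j-1)\ge2M+3$, so $r\ne i+j-1$. Translate the pattern so that the hole of this cell is $0$ and its bead is $1$. Write the holes $\le0$ as $-A$ and the beads $\ge1$ as $1+B$. Then $|A|=j$, $|B|=i$ and
\[
\mu_1'=i+\max A+1-j,\qquad \mu_1=j+\max B+1-i .
\]
The set $1+A+B$ consists of hook lengths, so $|A+B|\le M\le i+j+\min(i,j)-3$.

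If $\gcd(A\cup B)\ge3$, then $\mu_1'\ge i+2j-2>M$, contrary to \eqref{stair}. If the gcd is $2$, the core has lowest hole $2-2j$ and highest bead $2i-1$, so $r=i+j-1$, which was excluded. Hence the gcd is $1$, and \eqref{freiman} gives
\begin{equation}\label{box}
i\le M+1-\mu_1,\qquad j\le M+1-\mu_1',
\end{equation}
unless $A=B$ and $|A+A|=M=3i-3$.

In this exceptional case $1+A+A$ is the whole set of hook lengths. If $1\notin A$, then $\mu$ has no hook of length two, so $\mu=\delta_{2i-1}$, again giving $r=i+j-1$. Thus $1\in A=B$, which means $\mu_{i-1}=i$. We send $(i,i)$ to the cell $(i',j')=(i-1,i+1)$ of $\Gamma\setminus\mu$, for which $2i'+j'=M+2$. All other cells weakly above and to the left of $(i,i)$ belong to $\Gamma$.

Every other cell $(i,j)$ of $\mu\setminus\Gamma$ lies weakly above and to the left of a nonexceptional corner outside $\Gamma$, so it satisfies \eqref{box}. Since $\mu_1\mu_1'\ge|\mu|>(M+1)^2/4$, we have $\mu_1+\mu_1'\ge M+2$, and therefore $j<\mu_1$. Send this cell to
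\[
(i',j')=(M+2-\mu_1-i,\ 2\mu_1-j).
\]
Then $i'\ge1$, $j'>\mu_1$ and $2i'+j'=2M+4-2i-j\le M+1$. So the image lies in $\Gamma\setminus\mu$ and differs from the image of the exceptional cell. The map is injective.
\end{proof}

\subsection{A doubling construction}

Let $\cR_M$ be the set of sizes of types of configurations of order $M$. By Propositions~\ref{explicit} and~\ref{scatter}, each $n\in\cR_M$ is realized within \eqref{ansatz} by a solution that splits into $n$ fundamental lumps. In particular $\cR_M\subseteq\cN_M$.

Let $\cR_M'$ be the set of sums $|\nu^0|+|\nu^1|$, where $\nu^0,\nu^1$ are the types of two configurations of order $M$ with the same support. We put $\cR_0=\cR_0'=\{0\}$. The determinant $\det(q_j^{l-1}+c_jp_j^{l-1})_{j,l\le M}$ is nonzero at $c=0$, so generic coefficients give the empty type. Hence $\cR_M\subseteq\cR_M'$.

\begin{lemma}\label{base}
The set $\cR_M$ contains $0,1,\dots,M$.
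\end{lemma}

\begin{proof}
Let $0\le n\le M$. The functions $z^{n-M}F(z)$ with $\deg F\le M$ form a space of dimension $M+1$ that contains the constants. Choose pairs of new positive points one at a time. At each step, let the pair separate some nonconstant function of this space that takes equal values on each earlier pair. The dimension of the space of functions with such equal values drops by one each time, so after $M$ steps only the constants remain. With $c_j=-(q_j/p_j)^{M-n}$, the only degree $\le M$ occurring in $W$ is then $M-n$, and the type is $(1^n)$.
\end{proof}

\begin{lemma}\label{double}
Let $w\in\cR_g'$ and $r\ge0$, and suppose $M\ge r+2g$ and $M+r\ge6g$. Then $T_r+2w\in\cR_M$, and $T_r+T_{r'}+2w\in\cR_M'$ for $0\le r'\le M-2g$.
\end{lemma}

\begin{proof}
Take a support of order $g$ with coefficients $c_j^0$ and $c_j^1$, spaces $W^0,W^1$ and types $\nu^0,\nu^1$ such that $|\nu^0|+|\nu^1|=w$. Translate it so that all $p_j,q_j$ are positive. Choose $N_0,N_1\ge0$ with $N_0+N_1=M-2g$ and $N_1-N_0\in\{r,-r-1\}$. Then $\max(N_0,N_1)\ge2g$.

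We need real polynomials $R_0,R_1$ of degrees $N_0,N_1$, whose roots are positive, distinct from one another and outside the support, such that
\begin{equation}\label{match}
c_j^0\,\frac{R_0(q_j)}{R_0(p_j)}=c_j^1\,\frac{\sqrt{q_j}\,R_1(q_j)}{\sqrt{p_j}\,R_1(p_j)}=:e_j,\qquad j=1,\dots,g.
\end{equation}
Fix any admissible choice for the polynomial of degree $\min(N_0,N_1)$. Then \eqref{match} prescribes nonzero ratios $R(p_j)/R(q_j)$ for the other one, $R$. By interpolation, some $\Lambda$ of degree less than $2g$ has these ratios and does not vanish on the support. Let $\hat R$ have degree $\max(N_0,N_1)$ and simple positive roots that include the $2g$ support points and avoid the roots already chosen. Then $R=\hat R+\epsilon\Lambda$ has all the required properties for small real $\epsilon\ne0$.

Form a configuration of order $M$ as follows. Take the pairs $(\sqrt{p_j},\sqrt{q_j})$ and $(-\sqrt{p_j},-\sqrt{q_j})$, both with coefficient $e_j$. Add the pair $(\sqrt v,-\sqrt v)$, with coefficient $1$ for each root $v$ of $R_0$ and with coefficient $-1$ for each root $v$ of $R_1$. Separating even and odd parts and using \eqref{match}, we find
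\[
W=\bigl\{(R_0F_0)(z^2)+z\,(R_1F_1)(z^2):F_0\in W^0,\ F_1\in W^1\bigr\}.
\]
There are $g+N_0$ even and $g+N_1$ odd missing degrees, and the $2$-quotient is $(\nu^0,\nu^1)$. By \eqref{core} the type has size $T_r+2w$.

For a second configuration on the same support, redistribute the $M-2g$ roots between $R_0$ and $R_1$ according to $r'$, and take generic $e_j$. The same decomposition holds with generic coefficients in both parts. So the quotient is empty and the size is $T_{r'}$.
\end{proof}

\subsection{The least order for a given number of lumps}

For $n\ge0$, write $n=T_m+2w$ with $w\ge0$ an integer and $m$ maximal. The next triangular number of the same parity as $T_m$ is $T_{m+3}$ for even $m$ and $T_{m+1}$ for odd $m$. Thus $w$ runs over
\begin{equation}\label{range}
0\le w<\ell_m,\qquad \ell_m=\begin{cases}(3m+6)/2,&m\text{ even},\\ (m+1)/2,&m\text{ odd}.\end{cases}
\end{equation}
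Let $g(w)$ be the least integer $g\ge0$ with $g(g+1)\ge w$, so that $|g(w)-\sqrt w|\le1$.

\begin{theorem}\label{main}
Let $n=T_m+2w$ as above.
\begin{enumerate}
\item[(i)] If $n\in\cN_M$, then $n\le T_M$. If in addition $n>(M+1)^2/3$, then $M\ge m+2g(w)$.
\item[(ii)] There is an absolute constant $K_0$ such that $n\in\cR_M$ for every $M\ge m+2g(w)+K_0w^{1/4}$. The last term can be omitted if $m\ge2g(w)$ and $w=T_i+T_j$ with $0\le i,j\le g(w)$.
\end{enumerate}
In particular, the least order that produces $n$ lumps is $m+2\sqrt w+O(w^{1/4})$, both within \eqref{ansatz} and among all limits.
\end{theorem}

\begin{proof}
(i) The bound $n\le T_M$ follows from Proposition~\ref{hook} and \eqref{stair}. Suppose $n>(M+1)^2/3$, and let $\delta_r$ be the core of the partition in Proposition~\ref{hook}. Then $r\le m\le M$ by \eqref{core}, and $3r\ge2M+3$ by Lemma~\ref{stability}. Put
\[
\Phi(l)=T_l+2g_l(g_l+1),\qquad g_l=\lfloor(M-l)/2\rfloor .
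\]
For $r\le l<M$ we have $\Phi(l+1)-\Phi(l)\ge l+1-2(M-l)>0$. Lemma~\ref{band} now gives
\begin{equation}\label{phi}
n\le\Phi(l)\qquad(r\le l\le M).
\end{equation}
At $l=m$ this says $w\le g_m(g_m+1)$, so $M\ge m+2g(w)$.

(ii) Let $M_1(n)$ be the least nonnegative integer such that $n\in\cR_M$ for all $M\ge M_1(n)$, and define $M_2(n)$ in the same way from $\cR'_M$. Lemmas~\ref{base} and~\ref{double} give $M_2(n)\le M_1(n)\le n$ and
\begin{equation}\label{rec}
M_1(n)\le\max\{m+2M_2(w),\ 6M_2(w)\}.
\end{equation}
Since $m\le\sqrt{2n}$ and $M_2(w)\le w=O(\sqrt n)$, it follows that $M_2(n)\le M_1(n)=O(\sqrt n)$.

Next we sharpen the bound on $M_2$. Given $n\ge1$, let $r'$ be maximal with $2T_{r'}\le n$. Then $r'\le\sqrt n$ and $n-T_{r'}<T_{r'+2}$. By \eqref{range}, $n-T_{r'}=T_r+2w'$ with $r\le r'+1$ and $w'=O(\sqrt n)$. The second part of Lemma~\ref{double}, with $g=M_2(w')=O(n^{1/4})$, gives
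\[
M_2(n)\le r'+1+6g\le\sqrt n+O(n^{1/4}).
\]
Insert this bound, with $w$ in place of $n$, into \eqref{rec}. We obtain $M_1(n)\le m+2\sqrt w+O(w^{1/4})$ whenever $m\ge4M_2(w)$. By \eqref{range}, this condition fails for only finitely many $n$. They all have $w\ge1$ and are absorbed in $K_0$.

If $w=T_i+T_j$ with $i,j\le g(w)$, then Lemma~\ref{double} with $g=0$ shows that $w\in\cR'_{g(w)}$. A second application, with $g=g(w)$ and $r=m\ge2g(w)$, proves the remaining claim of (ii).

Finally, (ii) bounds the least order $M$ by $\sqrt{2n}+O(n^{1/4})$. For large $n$ this gives $n>(M+1)^2/3$, so (i) supplies the matching lower bound. When $w=0$, the least order is exactly $m$.
\end{proof}

\begin{corollary}\label{count}
As $M\to\infty$, the number of integers in $[0,T_M]$ that do not belong to $\cN_M$ is
\[
\frac{3\sqrt6+\sqrt2}{6}\,M^{3/2}+O(M^{5/4}),
\]
and the least of them is $T_M-\sqrt6\,M^{3/2}+O(M^{5/4})$. The same holds for $\cR_M$. Moreover, $T_M-1\notin\cN_M$ for $M\ge4$, and for $M\ge7$ no element of $\cN_M$ lies strictly between $T_{M-1}$ and $T_M$.
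\end{corollary}

\begin{proof}
Put $m=M-j$. By Theorem~\ref{main}(ii) and \eqref{range}, no number is missing when $j\ge\sqrt{6M}+K_1M^{1/4}$, for a suitable constant $K_1$. For smaller $j$ and large $M$ we have $n>(M+1)^2/3$. The theorem then shows that $n$ is missing if $w>j^2/4+j/2$, and present if $w\le j^2/4-K_2j^{3/2}$, for a suitable constant $K_2$. Each such $j$ therefore contributes $\max(\ell_m-j^2/4,0)+O(M^{3/4})$ missing numbers. The restriction $n\le T_M$ affects only $j\le2$ and changes the total by $O(M)$.

In this range $\ell_m$ alternates between $3M/2$ and $M/2$, up to $O(\sqrt M)$. Since $\int_0^{2\sqrt L}(L-j^2/4)\,dj=\frac43L^{3/2}$, the total is
\[
\tfrac23\bigl[(3M/2)^{3/2}+(M/2)^{3/2}\bigr]+O(M^{5/4}),
\]
as claimed. Taking $m$ even and $w=\ell_m-1$ shows that the largest $j$ with a missing number is $\sqrt{6M}+O(M^{1/4})$. As $n=T_M-jM+O(M)$, this locates the least missing number.

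If $n\in\cN_M$ and $(M+1)^2/3<n<T_M$, then $r\le M-1$ in \eqref{phi}, so $n\le\Phi(M-1)=T_{M-1}$. This proves the last two claims, because $T_M-1>(M+1)^2/3$ for $M\ge4$ and $T_{M-1}+1>(M+1)^2/3$ for $M\ge7$.
\end{proof}

\subsection{Fourth- and fifth-order lump solutions}

\begin{proposition}\label{low}
We have $\cN_4=\cR_4=\{0,1,\dots,8,10\}$ and $\cN_5=\cR_5=\{0,1,\dots,10,15\}$.
\end{proposition}

\begin{proof}
Lemma~\ref{base} gives $0,\dots,M$. Lemma~\ref{double} with $g=0$ gives the triangular numbers up to $T_M$ and shows that $1,2\in\cR_1'$. With $g=1$ and $r=2$ it gives $5$ and $7$ at both orders, and with $g=1$ and $r=3$ it gives $8$ at order five.

For eight lumps at order four, take $p_j=\cos(\pi/3+j\pi/5)$, $q_j=\cos(\pi/3-j\pi/5)$ and $c_j=-1$. These eight points are distinct, and $W$ is an algebra containing the Chebyshev polynomials of degrees $3$ and $5$. The four missing degrees must be $1,2,4,7$, so the type is $(4,2,1,1)$.

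For nine lumps at order five, take distinct $p_j>1$, $q_j=1/p_j$ and $c_j=-p_j^{-4}$. If $F\in W$ has degree at most $7$, then $z^{-2}F(z)-z^2F(1/z)$ has exponents in $[-5,5]$ and vanishes at the twelve points $\pm1,p_j^{\pm1}$. So it is zero. The elements of $W$ of degree at most $7$ are therefore exactly the combinations of $z^2$, $z+z^3$ and $1+z^4$. The missing degrees are $0,1,5,6,7$, and the type is $(3,3,3)$.

Lemma~\ref{stability} excludes $9$ at order four and $13,14$ at order five. Suppose finally that $h(\mu)\le5$ and $|\mu|\in\{11,12\}$, so that $r\le4$. For $M=5$ we have $\Gamma=(5,3,2,1,1)$, and the cells of $\delta_5\setminus\Gamma$ are $(2,4)$, $(3,3)$ and $(4,2)$. If one of them lay in $\mu$, it would be a corner. The derivation of \eqref{box} uses only $h(\mu)\le M$ and $3r<2M+3$, and its exceptional case needs $3\mid M$. It would therefore give $|\mu|\le(6-i)(6-j)\le9$. So $\mu\subseteq\Gamma$, and up to transposition $\mu$ is $(5,3,2,1,1)$, $(4,3,2,1,1)$ or $(5,2,2,1,1)$. These have six, seven and seven distinct hook lengths, a contradiction.
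\end{proof}

The fourth-order seven-lump solution has simple rational parameters. Take the pairs $(2,1)$, $(-1,-2)$, $(3,-3)$, $(4,-4)$ with $c_j=-1$. The algebra $W$ contains $(z^2-1)(z^2-4)$, $z(z^2-9)(z^2-16)$ and $z^2(z^2-1)(z^2-4)$. The missing degrees are thus $1,2,3,7$, and the type is $(4,1,1,1)$. After a translation by $-3/2$, formula \eqref{constants} gives
\[
(\beta_j)=(1,1,6,8),\qquad (d_j)=(0,-6,-3,-3),\qquad (C_{j0})=\Bigl(-2,\,-2,\,-\frac{35}2,\,\frac{63}5\Bigr),
\]
and $f_8=K\varepsilon^{14}\tau_{(4,1,1,1)}+O(\varepsilon^{15})$.

\section{Discussion and conclusions}\label{sec:5}

The unbroken ranges of lump numbers found in \cite{QW} at orders two and three do not persist. A limit of order $M$ has a partition with at most $M$ distinct hook lengths, and this creates gaps from order four onward. Complex perturbations, unequal rates and phase modulations cannot fill these gaps. They can lower the least order for $n$ lumps by at most $O(n^{1/8})$ compared with the real, unmodulated parameters \eqref{constants}.

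Some questions remain. The bounds in Theorem~\ref{main} differ by $O(w^{1/4})$, and we have not determined $\cN_M$ exactly for $M\ge6$. We have also not characterized which partitions occur at a given order. Proposition~\ref{scatter} concerns the solutions \eqref{tau}; for other limits the lump number is defined by the degree, and we make no claim about their long-time patterns. Limits with several spectral clusters and the modified KP-I equation are natural next cases.

\end{document}
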